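\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\renewcommand*{\leq}{\leqslant} \renewcommand*{\geq}{\geqslant}
\newcommand*{\vare}{\varepsilon}
\newcommand*{\mC}{\mathbb C} \newcommand*{\mR}{\mathbb R}
\newcommand*{\mT}{\mathbb T} \newcommand*{\mZ}{\mathbb Z}
\newcommand*{\cA}{\mathcal A} \newcommand*{\cC}{\mathcal C}
\newcommand*{\cD}{\mathcal D} \newcommand*{\cE}{\mathcal E}
\newcommand*{\cF}{\mathcal F} \newcommand*{\cG}{\mathcal G}
\newcommand*{\cI}{\mathcal I} \newcommand*{\cK}{\mathcal K}
\newcommand*{\cL}{\mathcal L} \newcommand*{\cM}{\mathcal M}
\newcommand*{\cR}{\mathcal R} \newcommand*{\cS}{\mathcal S}
\newcommand*{\cT}{\mathcal T} \newcommand*{\cV}{\mathcal V}
\newcommand*{\wt}{\widetilde} \newcommand*{\wh}{\widehat}
\newcommand*{\dw}{\partial_\omega}
\newcommand*{\om}[1]{\langle #1,\omega\rangle}
\DeclareMathOperator{\codim}{codim} \DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag} \DeclareMathOperator{\meas}{meas}
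\DeclareMathOperator{\Ker}{Ker} \DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im} \DeclareMathOperator{\re}{Re}
\newtheorem{lem}{Lemma} \newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{condB}{Condition~B} \newtheorem*{condN}{Condition~N}
\allowdisplaybreaks

\begin{document}

\title[Reversible context~2 without Melnikov conditions]%
{Lower dimensional tori within the reversible \\ context~2 without Melnikov
conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the persistence of invariant $n$-tori with a prescribed frequency
vector in the reversible context~2 of KAM theory. The known theorems require
a Diophantine frequency vector, a simple normal spectrum, and both Melnikov
conditions. We prove that the tori persist for most parameter values, for
every Bruno frequency vector and any normal matrix, provided that no purely
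imaginary eigenvalue of this matrix is constant along the unperturbed family.
One external parameter thus suffices for all the elliptic normal modes,
whatever their multiplicities, resonances, and Jordan structure. For $n\geq2$
the hypothesis on the eigenvalues is necessary and the tori need not be
reducible. For $n=2$ the Bruno condition is necessary as well.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Reversible Systems}

A vector field is \emph{reversible} with respect to an involution $G$ if $G$
takes this field to its opposite. KAM theory for such fields deals with tori
$\cT$ that are invariant under the flow and under $G$ and carry quasi-periodic
motions. If $\dim\Fix G<\frac12\codim\cT$, one speaks of the \emph{reversible
context~2} \cite{BHS96}. The model for it studied by Sevryuk \cite{S12} is
\begin{equation}
\begin{aligned}
\dot x&=H(y,\nu)+f^\sharp(x,y,z,\nu)+f(x,y,z,\nu),\\
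\dot y&=P(y,\nu)+g^\sharp(x,y,z,\nu)+g(x,y,z,\nu),\\
\dot z&=Q(y,\nu)z+h^\sharp(x,y,z,\nu)+h(x,y,z,\nu).
\end{aligned}
\label{eqsystem}
\end{equation}
Here $x\in\mT^n=(\mR/2\pi\mZ)^n$, $y\in\mR^m$, $z\in\mR^{2p}$ with
$n,m,p\geq1$, and $\nu\in\mR^s$ is an external parameter. One has
$f^\sharp=O(|z|)$ and $g^\sharp,h^\sharp=O(|z|^2)$, and $(f,g,h)$ is a small
perturbation. The involution is $G:(x,y,z)\mapsto(-x,-y,Kz)$, where $K^2=I$
and the eigenvalues $\pm1$ of $K$ have multiplicity $p$ each. In the absence
of the perturbation, $\{y=0,\,z=0\}$ is an invariant torus with frequency
vector $\omega$ exactly when $\nu$ lies in
\[
\cS_0=\{\nu\mid H(0,\nu)=\omega,\ P(0,\nu)=0\}.
\]
We ask for which $\omega$ and $Q$ these tori survive.

\subsection{Known Results}\label{known}

After the case $p=0$ had been treated in \cite{S11}, the following was proved
in \cite[Theorem~2]{S12}. Let the spectrum of $Q(0,\nu)$ be simple, and let
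$\beta_1(\nu),\ldots,\beta_d(\nu)$ be the positive imaginary parts of the
eigenvalues (one for each imaginary pair or complex quadruplet). Suppose that
the map $\nu\mapsto(H(0,\nu),P(0,\nu),\beta(\nu))$ is submersive at
$\nu^0\in\cS_0$, so that $s\geq n+m+d$, and that
\begin{equation}
\bigl|\om{k}+\langle l,\beta(\nu^0)\rangle\bigr|\geq\gamma|k|^{-\tau}
\qquad(k\in\mZ^n\setminus\{0\},\ l\in\mZ^d,\ |l|\leq2).
\label{eqMel}
\end{equation}
Then a reducible torus with frequency vector $\omega$ persists for $\nu$ on an
analytic surface of codimension $n+m+d$. The cases $|l|=1$ and $|l|=2$
of~\eqref{eqMel} are the first and second \emph{Melnikov conditions}.

The theory was continued in \cite{S12IM,S16,S17MMJ,S17}. The work closest to
ours is \cite{S17}, where any subcollection of the frequencies and Floquet
exponents can be preserved and the others obey a R\"ussmann-type
nondegeneracy condition. This saves parameters. However, the spectrum is still
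simple, the frequencies are Diophantine, and the second Melnikov condition has
to hold on the surviving tori. For instance, with $\omega$ fixed, two normal
frequencies that are not preserved may not differ by a constant.

Outside context~2, multiple Floquet exponents have been handled by versal
unfoldings \cite{BCHV09,BHN07}, which again cost parameters. The second
Melnikov condition was relaxed or removed for Hamiltonian systems in
\cite{Bo97,XY01,Y99} and for the reversible context~1 in \cite{X04}. In those
papers the frequency vector is allowed to vary, at least in length. Lower
dimensional tori with Bruno frequencies were constructed in \cite{G07,R01},
under both Melnikov conditions.

\subsection{Aim of the Paper}

Our main result, Theorem~\ref{thC2}, keeps $\omega$ fixed and assumes only
that $\omega$ is a Bruno vector, that $\nu\mapsto(H(0,\nu),P(0,\nu))$ is
submersive, and that \emph{no point of the imaginary axis is an eigenvalue of
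$Q(0,\nu)$ for all $\nu\in\cS_0$}. The tori then persist over a subset of
$\cS_0$ of almost full measure. The number of parameters drops from $n+m+d$ to
$n+m+1$, and to $n+m$ if $Q$ is hyperbolic. We also prove that the hypothesis
on $Q$ is necessary for $n\geq2$, and that the Bruno condition is necessary
for $n=2$, $m\geq2$. Unlike \cite{S12,S17}, we do not prescribe Floquet
exponents. In this generality they may not exist.

The proof combines Moser's modifying terms \cite{M67} with almost reducibility
of the normal variational equation. The removal of resonances by exponential
factors is due to Moser and P\"oschel \cite{MP84} and Eliasson \cite{E92}; see
\cite{C13} for arbitrary dimension and Diophantine frequencies. The use of
characteristic polynomials to carry transversality through such a scheme goes
back to \cite{E97}. Two further devices are needed here. We estimate
$Z(\theta)Z(\theta')^{-1}$ instead of the conjugacy $Z$ itself, which keeps
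the loss of analyticity within the Bruno sum. We also replace the eigenvalues
by holomorphic approximate eigenvalues, whose slopes survive the splitting of
Jordan blocks.

\subsection{Structure of the Paper}

Section~\ref{modif} states a modifying terms theorem, and
Section~\ref{proof} proves it. The result for systems~\eqref{eqsystem} is
deduced in Section~\ref{cont2}. Section~\ref{sharp} is devoted to its
sharpness.

\section{A Modifying Terms Theorem}\label{modif}

\subsection{Notation:\ Part~1}

We write $|k|$ for the $\ell_1$-norm of $k\in\mZ^n$ and $|\im\theta|$ for the
maximum norm of $\im\theta$, $\theta\in\mC^n$. Other vectors carry the
Euclidean norm and matrices the operator norm. The Fourier coefficients of $f$
are $\wh f_k$, and $\dw=\langle\omega,\partial/\partial\theta\rangle$. Put
$r=2p$, $w=(x,y)$, $v=(w,z)$, and $J=\diag(-I_{n+m},K)$, so that $G(v)=Jv$.

The parameters are the modifying term $\mu\in\mR^{n+m}$ and a point $\lambda$
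of a closed ball $\Lambda\subset\mR^q$. For $q=0$, $\Lambda$ is a point of
measure~$1$. Fix $\tau_*>0$ and the complex domain
\[
\cV=\bigl\{|\im x|<2\tau_*,\quad |y|,\ |z|,\ |\mu|,\
\dist(\lambda,\Lambda)<\tau_*\bigr\}.
\]
A vector field $X(v,\mu,\lambda)$ is \emph{admissible} if it is holomorphic
and bounded in $\cV$, real for real arguments, and reversible:
$X(Jv,\mu,\lambda)=-JX(v,\mu,\lambda)$.

\begin{defn}
An \emph{$\omega$-torus} of $X$ at $(\mu,\lambda)$ is a map
$W(\theta)=(\theta,0,0)+u(\theta)$ with $u\in C^1(\mT^n,\mR^{n+m+r})$ such
that $\dw W=X(W,\mu,\lambda)$ and $u(-\theta)=Ju(\theta)$.
\end{defn}

If $u$ is $C^1$-small, the image of $W$ is an embedded torus, invariant under
the flow and under $G$, and the motion on it is $\dot\theta=\omega$.

\subsection{Vector $\omega$ and Matrices $Q_0(\lambda)$}

The unperturbed field is an admissible field
\[
X^*=\bigl(H(y,\mu,\lambda),\,P(y,\mu,\lambda),\,Q(y,\mu,\lambda)z\bigr),\qquad
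(H,P)(0,\mu,\lambda)=(\omega,0)+\mu.
\]
Reversibility makes $H$ and $P$ even in $y$. Put $Q_0(\lambda)=Q(0,0,\lambda)$
and $\Psi(N)=\max\{|\om{k}|^{-1}\mid 0<|k|\leq N\}$.

\begin{condB}[Bruno property]
The components of $\omega$ are rationally independent and
$\sum_{j\geq0}2^{-j}\log\Psi(2^j)<\infty$.
\end{condB}

\begin{condN}[Non-constancy]
For every $\xi\in\mR$, the function $\det(Q_0(\lambda)-i\xi I)$ does not
vanish identically on $\Lambda$.
\end{condN}

\subsection{Formulation of the Theorem}

\begin{thm}\label{thmod}
Assume Conditions~B and~N. For any $\gamma>0$ and $l\in\mathbb N$ there is
$\vare_0>0$ such that the following holds for every admissible $X$ with
$\sup_{\cV}|X-X^*|<\vare_0$. There exist a compact set $\cK\subset\Lambda$
with $\meas(\Lambda\setminus\cK)<\gamma$ and functions $\mu(\lambda)$,
$u(\theta,\lambda)$ such that
\begin{itemize}
\item $\mu$ and $u$ are $C^\infty$ in $\lambda\in\Lambda$, and $u$ is
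holomorphic in $|\im\theta|<\tau_*/2$;
\item $\mu$, $u$, and their $\lambda$-derivatives up to order $l$ are smaller
than $\gamma$ in norm;
\item for $\lambda\in\cK$, the map $(\theta,0,0)+u(\theta,\lambda)$ is an
$\omega$-torus of $X$ at $(\mu(\lambda),\lambda)$.
\end{itemize}
\end{thm}

\section{Proof of the Modifying Terms Theorem}\label{proof}

We assume $q\geq1$. For $q=0$, Condition~N says that $Q_0$ is hyperbolic, and
one adds a parameter on which nothing depends.

\subsection{The Main Setup}

The unknown is $U=(u,\mu,\Gamma)$, where $\Gamma(\theta)$ is an auxiliary
$(n+m)\times(n+m+r)$ matrix. Let $\cA=\partial_vX$ and $\cM=\partial_\mu X$,
both evaluated at $(W(\theta),\mu,\lambda)$. We shall solve
\[
\cF(U)=(\cE,\cD)=0,\qquad
\cE=\dw W-X(W,\mu,\lambda),\qquad \cD=\dw\Gamma+\Gamma\cA.
\]
The second equation says that the rows of $\Gamma$ are first integrals of the
variational equation. We start from $U^0=(0,0,(I_{n+m},0))$, which is a
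solution for $X=X^*$ because $H$ and $P$ are even in $y$.

Call $U$ \emph{symmetric} if it is real for real $(\theta,\lambda)$ and is
fixed by the involution
\begin{equation}
(u,\mu,\Gamma)\mapsto\bigl(Ju(-\theta),\,\mu,\,-\Gamma(-\theta)J\bigr).
\label{eqsym}
\end{equation}
In this case $\cA(-\theta)=-J\cA(\theta)J$ and $\cM(-\theta)=-J\cM(\theta)$.
Hence $\cF(U)$ is real and is fixed by
\begin{equation}
(\cE,\cD)\mapsto\bigl(-J\cE(-\theta),\,\cD(-\theta)J\bigr).
\label{eqanti}
\end{equation}
Pairs with these two properties will be called \emph{antisymmetric}.

Let $\pi=(0,I_r)$ be the projection onto the $z$-component. Define a square
matrix $T$ and blocks $B$, $A$ (the latter of size $r\times r$) by
$T=\binom{\Gamma}{\pi}$ and $\pi\cA T^{-1}=(B,A)$. Then
\begin{equation}
\dw T+T\cA=\begin{pmatrix}0&0\\B&A\end{pmatrix}T+\binom{\cD}{0}.
\label{eqtri}
\end{equation}
For $X=X^*$ and $U=U^0$ we have $T=I$, $\Gamma\cM=I$, and $A=Q_0$. All the
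triples $U$ below lie so close to $U^0$, and $X$ so close to $X^*$, that
$|T^{-1}|\leq2$ and $|\Gamma\cM-I|\leq\frac12$. The matrix $A$ and the terms of
$\cF$ without $\dw$ are then pointwise holomorphic functions of $U$ with
uniformly bounded first and second derivatives.

\subsection{Notation:\ Part~2}

Put $\kappa=2n+r+20$, $R=\max\{2\kappa^2,(6r)^r\}$, and $N_j=R^j$. Define
\[
d_0=1,\qquad d_j=\kappa^2d_{j-1}+\kappa\log\max\{N_{j+1},\Psi(N_{j+1})\}.
\]
Condition~B and the monotonicity of $\Psi$ give
$\sum\log\Psi(N_j)/N_j<\infty$. Since $R\geq2\kappa^2$, it follows that
$\sum d_j/N_j<\infty$. Choose an increasing sequence $\ell_j\geq d_j$ with
$\ell_j/d_j\to\infty$ and $\sum\ell_j/N_j<\infty$, and set
\[
\delta_j=e^{-d_j},\quad \rho_j=\delta_{j-1}^{\kappa},\quad
\eta_j=e^{-\ell_j},\quad \sigma_j=4\ell_j/N_j,\quad
M_j=\lceil2\ell_{j+1}/\ell_j\rceil.
\]
Then $\sum M_j\sigma_j<\infty$ and
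\begin{equation}
\max\{\rho_j^{-1},\ N_{j+1},\ \Psi(N_{j+1}),\ \sigma_j^{-1}\}
\leq\delta_j^{-1/\kappa}.
\label{eqscales}
\end{equation}

The iteration starts at a large index $j_0$, and $\vare_0$ is chosen after
$j_0$. All the estimates below are asserted for $j\geq j_0$ with $j_0$
sufficiently large. The widths of the strips are $\tau_{j_0}=\tau_*$ and
$\tau_{j+1}=\tau_j-2M_j\sigma_j>\tau_*/2$.

Within one step we omit the index $j$ of $\delta,\rho,\eta,\sigma,M$. We write
$a\lesssim b$ if $a\leq\delta_j^{-c}b$ with a constant $c$ that does not depend
on $j$, $j_0$, $\lambda$, or $X$. Since $\ell_j/d_j\to\infty$, \emph{such a
factor $\delta_j^{-c}$ is absorbed by any fixed positive power of $\eta_j$}.

\subsection{Information from Linear Algebra}

Let $\cC$ be an operator of norm at most $b$ in a normed space of dimension
$d$. If the distance from $\zeta\in\mC$ to its spectrum is at least $a>0$, the
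Cayley--Hamilton theorem gives
\begin{equation}
\|(\zeta-\cC)^{-1}\|\leq2^d(b+|\zeta|)^{d-1}a^{-d}.
\label{eqres}
\end{equation}

\begin{lem}\label{lemshift}
For any $\zeta_1,\ldots,\zeta_r\in\mC$ there are $N\leq N_{j+1}$ and
$k_1,\ldots,k_r\in\mZ^n$ such that $N_j+|k_a|\leq N/4$ for all $a$ and
\begin{equation}
|\zeta_a-\zeta_b-i\om{k_a-k_b+k}|>4\delta\qquad
(1\leq a,b\leq r,\ 0<|k|\leq N).
\label{eqshift}
\end{equation}
In particular, $k_a=k_b$ whenever $|\zeta_a-\zeta_b|\leq4\delta$.
\end{lem}

\begin{proof}
Let $L_\iota=(6r)^\iota N_j$. In the $\iota$th graph on $\{1,\ldots,r\}$, join
$a$ and $b$ if $|\zeta_a-\zeta_b-i\om{k}|\leq4\delta$ for some
$|k|\leq L_\iota$. For some $\iota\leq r-1$, the graphs $\iota$ and $\iota+1$
have the same components. Choose a root $a_0$ in each component. Summing along
paths in graph $\iota$, we find $k_a$ with $|k_a|\leq(r-1)L_\iota$ and
$|\zeta_a-\zeta_{a_0}-i\om{k_a}|\leq4(r-1)\delta$. Put $N=4rL_\iota$.

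Suppose that~\eqref{eqshift} fails. Since $|k_a-k_b+k|\leq L_{\iota+1}$, the
indices $a$ and $b$ lie in one component. Hence $|\om{k}|\leq8r\delta$, which
contradicts~\eqref{eqscales}. For the last assertion, take $k=k_b-k_a$.
\end{proof}

\subsection{Two Analytic Lemmas}

In the following lemmas all the objects, including the norms, may depend on
$\lambda$. The constructions preserve holomorphic dependence of functions and
operators on $\lambda$, and suprema over $\lambda$ are understood.

\begin{lem}\label{lemhom}
Let $N_j\leq N\leq N_{j+1}$. Let a complex space of dimension at most $r^2$
carry norms $|\cdot|_\theta$, $|\im\theta|<\tau$, such that
\begin{equation}
|\cdot|_\theta\lesssim e^{N|\im(\theta-\theta')|/2}\,|\cdot|_{\theta'},
\label{eqdist}
\end{equation}
and put $\|f\|_\tau=\sup_{|\im\theta|<\tau}|f(\theta)|_\theta$. Let $\cC$ be an
operator of norm $\lesssim1$ in each of these norms, whose spectrum is at
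distance at least $\delta$ from $i\om{k}$ for $0<|k|\leq N$. Then, for
holomorphic periodic $f$, the function
$v=\sum_{0<|k|\leq N}(i\om{k}-\cC)^{-1}\wh f_ke^{i\langle k,\theta\rangle}$
satisfies
\[
\|v\|_\tau+\|\wh f_0\|_\tau\lesssim\|f\|_\tau,\qquad
\|\dw v-\cC v+\wh f_0-f\|_{\tau-\sigma}\lesssim\eta\|f\|_\tau.
\]
If the spectral condition also holds for $k=0$, then including $k=0$ in the
sum removes $\wh f_0$ from the second estimate.
\end{lem}

\begin{proof}
The term $\wh f_ke^{i\langle k,\theta\rangle}$ is the mean of
$f(\theta+\phi)e^{-i\langle k,\phi\rangle}$ over real $\phi$, so its norm is
$\lesssim\|f\|_\tau$. There are $\lesssim1$ terms in $v$, and~\eqref{eqres}
gives the first estimate. For $|\im\theta|<\tau-\sigma$, move the contour to
$\im\phi_a=-\sigma\operatorname{sign}k_a$. By~\eqref{eqdist},
\[
|\wh f_ke^{i\langle k,\theta\rangle}|_\theta\lesssim
e^{\sigma N/2-\sigma|k|}\|f\|_\tau.
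\]
The sum of these bounds over $|k|>N$ is
$\lesssim\sigma^{-n}e^{-\sigma N/4}\|f\|_\tau\lesssim\eta\|f\|_\tau$.
\end{proof}

\begin{lem}\label{lemchord}
Let $\Phi(V)=\Phi(0)+\cL V+\cR(V)$ be a map between spaces of functions with
norms $\|\cdot\|_{\tau'}$, $\tau'\leq\tau$, that are nondecreasing in $\tau'$.
Here $\cL$ is linear and $\|\Phi(0)\|_\tau\lesssim\eta$. Suppose that in each
norm, $\cR$ has Lipschitz constant $\lesssim\eta^{3/4}$ in the ball of radius
$\eta^{3/4}$ around $0$. Suppose also that there is an operator $\cG$ with
\begin{equation}
\|\cG f\|_{\tau'}\lesssim\|f\|_{\tau'},\qquad
\|\cL\cG f-f\|_{\tau'-\sigma}\lesssim\eta\|f\|_{\tau'}.
\label{eqinv}
\end{equation}
Then there is $V$ with $\|V\|_{\tau-M\sigma}\lesssim\eta$ and
$\|\Phi(V)\|_{\tau-M\sigma}\leq\eta_{j+1}/2$.
\end{lem}

\begin{proof}
Put $V_0=0$ and $V_{a+1}=V_a-\cG\Phi(V_a)$. Then
\[
\Phi(V_{a+1})=(I-\cL\cG)\Phi(V_a)+\cR(V_{a+1})-\cR(V_a).
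\]
By induction,
$\|\Phi(V_a)\|_{\tau-a\sigma}\leq\eta^{a/2}\|\Phi(0)\|_\tau$, and
$\|V_a\|_{\tau-a\sigma}\lesssim\eta$ uniformly in $a$ by summation of a
geometric series. Since $\eta^{M/2}\leq\eta_{j+1}$, we can take $V=V_M$.
\end{proof}

\subsection{The Inductive Step}

A \emph{$j$-cube} is a closed cube $\cI$ of side $\rho_j$ of the grid
$\rho_j\mZ^q$. Let $D(\cI)$ be the complex polydisc of radius $2\rho_j$ with
the same center. The \emph{children} of $\cI$ are the $(j+1)$-cubes contained
in the concentric cube $(1-\rho_j)\cI$.

\begin{defn}
A \emph{$j$-approximation} on $\cI$ consists of a symmetric $U$, an invertible
$r\times r$ matrix $Z(\theta,\lambda)$, and an $r\times r$ matrix
$C(\lambda)$. They are periodic in $\theta$, holomorphic for
$|\im\theta|<\tau_j$, $\lambda\in D(\cI)$, and satisfy there
\begin{gather}
|U-U^0|\leq\textstyle\sum_{a=j_0}^{j-1}\eta_a^{1/2},\qquad
|\cF(U)|\leq\eta_j,\label{eqI1}\\
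|Z(\theta)Z(\theta')^{-1}|\leq\rho_j^{-1}e^{N_j|\im(\theta-\theta')|},\qquad
|ZCZ^{-1}|\leq\rho_j^{-1},\label{eqI2}\\
|E|\leq\eta_j,\qquad\text{where}\quad E=(\dw Z+ZC)Z^{-1}-A.\label{eqI3}
\end{gather}
A child $\cI'$ of $\cI$ is \emph{good} if, for all $\lambda\in D(\cI')$, the
spectrum of $C(\lambda)$ is at distance at least $\delta_j$ from
$\{i\om{k}\mid |k|\leq N_{j+1}\}$.
\end{defn}

We require no reality or symmetry of $Z$ and $C$, and no bound on $Z$ itself.

The eigenvalues of $C$ are bounded by $\rho^{-1}$. For $|\zeta|\leq\rho^{-1}$,
Cauchy's estimate shows that the oscillation of $\det(\zeta-C(\lambda))$ on the
polydisc of a child $\cI'$ is at most
$4q(2/\rho)^r\rho_{j+1}/\rho\leq\delta^r$. Therefore
\begin{equation}
\dist\bigl(\zeta,\operatorname{spec}C(\lambda')\bigr)\leq\delta\qquad
\text{for }\zeta\in\operatorname{spec}C(\lambda),\quad
\lambda,\lambda'\in D(\cI').
\label{eqosc}
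\end{equation}

\begin{lem}\label{lemstep}
Let $(U,Z,C)$ be a $j$-approximation on $\cI$ and let $\cI'$ be a good child.
Then there is a $(j+1)$-approximation $(U',Z',C')$ on $\cI'$ with
$|U'-U|\leq\eta^{1/2}$. Moreover, there are $k_1,\ldots,k_r\in\mZ^n$ with
$|k_a|\leq N_{j+1}$ such that, for $\lambda\in D(\cI')$, each eigenvalue of
$C'(\lambda)$ lies within $\eta^{1/(2r)}$ of a number $\zeta-i\om{k_a}$ with
$\zeta\in\operatorname{spec}C(\lambda)$.
\end{lem}

\begin{proof}
Throughout, $\lambda\in D(\cI')$.

\emph{Step 1: correction of $U$.} We say that a linear equation is
\emph{approximately solvable} if it has a solution operator
satisfying~\eqref{eqinv} in the supremum norms. By Lemma~\ref{lemhom} with
$\cC=0$ and $N=N_{j+1}$, this is so for $\dw\phi=f-\wh f_0$. It is also so for
the equation $\dw\phi-A\phi=f$ for columns and the equation $\dw\phi+\phi A=f$
for rows. Indeed,
\begin{align*}
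\dw\phi-A\phi&=Z(\dw\psi-C\psi)+E\phi&&\text{if }\phi=Z\psi,\\
\dw\phi+\phi A&=(\dw\psi+\psi C)Z^{-1}-\phi E&&\text{if }\phi=\psi Z^{-1}.
\end{align*}
Apply Lemma~\ref{lemhom} with $N=N_{j+1}$ and the norms $|Z(\theta)\psi|$ and
$|\psi Z(\theta)^{-1}|$ respectively. Its hypotheses, including the one for
$k=0$, follow from~\eqref{eqI2} and the goodness of $\cI'$. The terms with $E$
are covered by~\eqref{eqI3}.

Now let $\cL=D\cF(U)$, and let $(f,g)$ be antisymmetric. The equation
$\cL(\phi,\Delta,\Theta)=(f,g)$ reads
\begin{equation}
\dw\phi-\cA\phi-\cM\Delta=f,\qquad \dw\Theta+\Theta\cA=g_1,
\label{eqlin}
\end{equation}
where $g_1=g-\Gamma\,D\cA[\phi,\Delta]$ and $D\cA[\phi,\Delta]$ is the
variation of $\cA$.

Put $T\phi=(\phi_w,\phi_z)$. By~\eqref{eqtri}, up to the admissible error
$\cD\phi$, the first equation becomes
\[
\dw\phi_w=\Gamma f+\Gamma\cM\Delta,\qquad
\dw\phi_z-A\phi_z=B\phi_w+\pi f+\pi\cM\Delta.
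\]
The mean of $\Gamma\cM$ is within $\frac12$ of $I$. Choose $\Delta$ so that the
first right-hand side has zero mean, and solve approximately for $\phi_w$ and
then for $\phi_z$. Average $(\phi,\Delta)$ over the group generated
by~\eqref{eqsym} and the conjugation
$\phi\mapsto\overline{\phi(\bar\theta,\bar\lambda)}$. The operators
in~\eqref{eqlin} commute with the conjugation and intertwine~\eqref{eqsym}
with~\eqref{eqanti}. So the estimates are retained, and $(f,g_1)$ is now
antisymmetric.

Put $\Theta=(\Theta_w,\Theta_z)T$ and $g_1=(g_w,g_z)T$. Up to the admissible
error $\Theta_w\cD$, the second equation becomes
\[
\dw\Theta_z+\Theta_zA=g_z,\qquad \dw\Theta_w=g_w-\Theta_zB.
\]
Solve approximately for $\Theta_z$ and then for $\Theta_w$, discarding the mean
$b$ of $g_w-\Theta_zB$. This leaves an extra error $-b\Gamma$
in~\eqref{eqlin}. Since $\Gamma(-\theta)J=-\Gamma(\theta)$, the
involution~\eqref{eqanti} changes the sign of this error. It therefore
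disappears when $\Theta$ is averaged over the same group.

We have built an operator $\cG$ from antisymmetric pairs to symmetric triples
that satisfies~\eqref{eqinv}. Lemma~\ref{lemchord}, applied to
$\Phi(V)=\cF(U+V)$, gives a symmetric $U'$ with $|U'-U|\lesssim\eta$ and
$|\cF(U')|\leq\eta_{j+1}$ for $|\im\theta|<\tau_j-M\sigma$. Let $A'$ correspond
to $U'$. Then $E'=E+A-A'$ satisfies $|E'|\lesssim\eta$.

\emph{Step 2: removal of resonances.} Apply Lemma~\ref{lemshift} to the
eigenvalues $\zeta_a$ of $C$ at the center of $\cI'$. For each value $k$ taken
by the $k_a$, consider the union of the open discs of radius $2\delta$ around
the points $\zeta_a$ with $k_a=k$. These unions are disjoint.
By~\eqref{eqosc}, they cover the spectrum of $C(\lambda)$, and their boundaries
are at distance at least $\delta$ from it. The corresponding spectral
projectors $\Pi_k(\lambda)$ are thus holomorphic. The Cauchy integral
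and~\eqref{eqres} give
\[
|Z\Pi_kZ^{-1}|\leq2r\delta\cdot2^r(3/\rho)^{r-1}\delta^{-r}\leq\delta^{-r}.
\]
Put
\[
\wt Z=Z\sum_ke^{i\langle k,\theta\rangle}\Pi_k,\qquad
\wt C=C-\sum_ki\om{k}\Pi_k.
\]
Then $(\dw\wt Z+\wt Z\wt C)\wt Z^{-1}=(\dw Z+ZC)Z^{-1}=A'+E'$. Moreover,
$\wt Z\wt C\wt Z^{-1}=Z\wt CZ^{-1}$ and
\[
\wt Z(\theta)\wt Z(\theta')^{-1}=\sum_ke^{i\langle k,\theta-\theta'\rangle}
\,(Z\Pi_kZ^{-1})(\theta)\,Z(\theta)Z(\theta')^{-1}.
\]
Since $N_j+|k_a|\leq N/4$, we obtain
\begin{equation}
|\wt Z(\theta)\wt Z(\theta')^{-1}|\leq
\delta^{-r-1}e^{N|\im(\theta-\theta')|/4},\qquad
|\wt Z\wt C\wt Z^{-1}|\leq\delta^{-r-1}.
\label{eqtilde}
\end{equation}
Each eigenvalue of $\wt C(\lambda)$ has the form $\zeta-i\om{k_a}$, where
$\zeta\in\operatorname{spec}C(\lambda)$ and $|\zeta-\zeta_a|\leq\delta$.
By~\eqref{eqshift}, the differences of these eigenvalues are at distance at
least $2\delta$ from $i\om{k}$ for $0<|k|\leq N$.

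\emph{Step 3: correction of $Z$.} Give the $r\times r$ matrices the
submultiplicative norms $|S|_\theta=|\wt Z(\theta)S\wt Z(\theta)^{-1}|$. They
satisfy~\eqref{eqdist} by~\eqref{eqtilde}. The function
$F=-\wt Z^{-1}E'\wt Z$ has norm $\lesssim\eta$. Look for $Z'=\wt Z(I+S)$ and
$C'=\wt C+C_1$ with $C_1$ independent of $\theta$. A direct computation gives
$\dw Z'+Z'C'-A'Z'=\wt Z\,\Phi(S,C_1)$, where
\[
\Phi(S,C_1)=-F+\bigl(\dw S-[\wt C,S]+C_1\bigr)+(SC_1-FS).
\]
Lemma~\ref{lemhom} with $\cC=[\wt C,\cdot\,]$ provides the operator
$\cG f=(v,\wh f_0)$ for the linear part in the middle. Lemma~\ref{lemchord}
then yields $S$ and $C_1$ of norm $\lesssim\eta$ with
$\|\Phi\|_{\tau_{j+1}}\leq\eta_{j+1}/2$. The new error in~\eqref{eqI3} is
$\wt Z\Phi(I+S)^{-1}\wt Z^{-1}$, which is at most $\eta_{j+1}$. Passing to
$Z'$, $C'$ multiplies the bounds~\eqref{eqtilde} by at most $8$. As
$8\delta^{-r-1}\leq\rho_{j+1}^{-1}$, we get~\eqref{eqI2} for $j+1$.

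Finally, if an eigenvalue of $C'$ is at distance $a>0$ from the spectrum of
$\wt C$, then~\eqref{eqres} gives $1\lesssim\eta a^{-r}$. Hence
$a\leq\eta^{1/(2r)}$.
\end{proof}

\subsection{Measure Estimates}

Outside a proper analytic subset of $\Lambda$, the number of distinct
eigenvalues of $Q_0(\lambda)$ is maximal and the eigenvalues are locally
holomorphic functions. Cover the interior of this region by countably many
balls carrying such branches. A constant branch is an eigenvalue on the whole
of $\Lambda$, so its real part is nonzero by Condition~N. For a non-constant
branch, the directions along which its derivative vanishes identically form a
proper subspace of $\mR^q$. Choose a direction outside all these subspaces and
rotate the coordinates so that it becomes the first axis. We denote the first
coordinate by $t$.

On an open set of full measure, each branch $e$ now satisfies $\re e\neq0$ or
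$\partial_te\neq0$. Choose a compact subset $\Lambda_*$ of this set, interior
to $\Lambda$, with $\meas(\Lambda\setminus\Lambda_*)<\gamma/2$. By compactness
there is $c_*>0$ with the following property. In the complex $c_*$-neighborhood
of any point of $\Lambda_*$, the branches are holomorphic, and each of them
satisfies $|\re e|\geq c_*$ throughout or $|\partial_te|\geq c_*$ throughout.

\emph{Retain} the $j_0$-cubes that meet $\Lambda_*$. If $\vare_0$ is small
enough, $(U^0,I,Q_0)$ is a $j_0$-approximation on each of them. Inductively,
retain the good children of the retained cubes, with the approximations given
by Lemma~\ref{lemstep}. Let $\cK_j$ be the union of the retained $j$-cubes, and
let $\cK=\bigcap_j\cK_j$.

\begin{lem}\label{lemmeas}
If $j_0$ is large enough, then $\meas(\Lambda\setminus\cK)<\gamma$.
\end{lem}

\begin{proof}
The children of a $j$-cube cover all of it except for a fraction at most
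$3q\rho_j$. These losses have an arbitrarily small sum. We estimate the other
losses on a line parallel to the $t$-axis. We may ignore the null set of lines
lying in hyperplanes of the grids, and the countably many points where the line
crosses these hyperplanes.

Put $c_j=c_*-\sum_{a=j_0}^{j-1}\delta_a\geq c_*/2$. Call a point $t_0$ of the
line, lying in a retained $j$-cube, \emph{$j$-regular} if there are functions
$e_1,\ldots,e_r$, holomorphic in the disc $|t-t_0|<\rho_j^2$ and bounded there
by $2/\rho_j$, such that
\begin{itemize}
\item each eigenvalue of $C(t)$ lies within $\eta_j$ of some $e_a(t)$;
\item for each $a$, either $|\re e_a|\geq c_j$ in the whole disc, or
$|\partial_te_a|\geq c_j$ in the whole disc.
\end{itemize}
All the points of the retained $j_0$-cubes are $j_0$-regular. We prove two
claims.

\emph{Claim 1. The $j$-regular points of a retained $j$-cube that lie in its
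bad children have outer measure at most $\delta^{1/2}\rho$.}

Split the segment of the line in the cube into at most $2\rho^{-6}$ pieces of
length at most $\rho^7$. In a piece that contains a $j$-regular point, use the
functions $e_a$ of one such point. If a point $t$ of the piece lies in a bad
child, then~\eqref{eqosc} gives
\begin{equation}
|e_a(t)-i\om{k}|\leq3\delta
\label{eqbad}
\end{equation}
for some $a$ and $|k|\leq N_{j+1}$. This is impossible if $|\re e_a|\geq c_j$.
Otherwise $|\partial_te_a|\geq c_*/2$. By Cauchy's estimate,
$\partial_t^2e_a=O(\rho^{-5})$ on the piece, so $\partial_te_a$ oscillates by
less than $c_*/4$ there. Hence the solutions of~\eqref{eqbad} in the piece form
a set of diameter at most $24\delta/c_*$. Summing over the pieces, $a$, and
$k$, we get $O(\rho^{-6}N_{j+1}^n\delta)$. By~\eqref{eqscales}, this is at most
$\delta^{1/2}\rho$.

\emph{Claim 2. In a good child, all the $j$-regular points are
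$(j+1)$-regular, except for a set of measure at most $8N_{j+1}\rho_{j+1}^2$.}

Let $t_*$ be the midpoint of the segment of the line in the child, and let
$\chi(\zeta,t)=\det(\zeta-C'(t))$. The discriminant of $\chi(\cdot,t_*)+b$ is a
polynomial in $b$ of degree $r-1$ with leading coefficient $\pm r^r$. So we can
fix $b$ with $|b|=\eta_{j+1}^r$ at which its modulus is at least
$\eta_{j+1}^{r^2}$. Each root of $\chi(\cdot,t)+b$ is within $\eta_{j+1}$ of an
eigenvalue of $C'(t)$, and conversely. Thus the roots are bounded by
$2/\rho_{j+1}$ for $|t-t_*|<2\rho_{j+1}$, and the discriminant is bounded by
$(4/\rho_{j+1})^{r^2}$. By Jensen's formula, it has $O(\ell_{j+1})$ zeros in
$|t-t_*|\leq\rho_{j+1}$. This number is at most $N_{j+1}$.

Let $t_0$ be a $j$-regular point of the child at distance more than
$4\rho_{j+1}^2$ from these zeros, and let $e_1,\ldots,e_r$ be its functions.
The roots of $\chi+b$ are holomorphic in the closed disc $\Omega$ of radius
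$4\rho_{j+1}^2$ around $t_0$. Let $e$ be one of them. By Lemma~\ref{lemstep},
at each point of $\Omega$ one of the $r^2$ functions
\[
\phi=e-e_{a'}+i\om{k_a}\qquad(1\leq a,a'\leq r)
\]
has modulus at most $2\eta^{1/(2r)}$. Hence a single function $\phi$ satisfies
this bound on a fraction at least $r^{-2}$ of the circle $\partial\Omega$. Also
$|\phi|\lesssim1$ in $\Omega$. The function $\log|\phi|$ is subharmonic, and
the Poisson kernel is at least $\frac13$ in the concentric disc of half the
radius. Therefore $|\phi|\lesssim\eta^{1/(6r^3)}$ in that disc. By Cauchy's
estimate, $|\phi|\leq\delta$ and $|\partial_t\phi|\leq\delta$ for
$|t-t_0|<\rho_{j+1}^2$. So $e$ inherits the alternative satisfied by $e_{a'}$,
with the constant $c_j-\delta=c_{j+1}$. This proves Claim~2.

A point of the line that is $j$-regular for all $j$ belongs to $\cK$. By the
two claims, the points lost on the line, apart from those not covered by
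children, have outer measure at most
\[
\operatorname{diam}\Lambda\cdot\sum_{j\geq j_0}
\bigl(\delta_j^{1/2}+8N_{j+1}\rho_{j+1}\bigr).
\]
This tends to $0$ as $j_0\to\infty$, and Fubini's theorem completes the proof.
\end{proof}

\subsection{Passage to the Limit}

For each retained $j$-cube $\cI$, let $U_{\cI}$ be its approximate solution.
Let $\varphi_{\cI}$ be a smooth function that is supported in the interior of
$\cI$, equals $1$ on $(1-\rho_j)\cI$, and has derivatives of order $l$ of size
$O(\rho_j^{-2l})$. Put
\[
U^\infty=U^0+\sum_{j\geq j_0}\sum_{\cI'}\varphi_{\cI'}\,(U_{\cI'}-U_{\cI}),
\]
where $\cI'$ runs over the retained $(j+1)$-cubes and $\cI$ is the parent of
$\cI'$. By Cauchy's estimates, the $j$th term has $C^l$-norm in $\lambda$ of
size $O(\rho_{j+1}^{-2l}\eta_j^{1/2})$ for every $l$, uniformly in
$|\im\theta|<\tau_*/2$. Hence $U^\infty$ is $C^\infty$ in $\lambda$. For a
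given $l$, it is $C^l$-close to $U^0$ if $j_0$ is large.

A point $\lambda\in\cK$ lies in a unique nested chain of retained cubes, and
all their cutoff functions equal $1$ at $\lambda$. So $U^\infty(\lambda)$ is
the limit of the corresponding $U_{\cI}(\lambda)$. It is symmetric, and
$\cF(U^\infty)=0$ at $\lambda$ by~\eqref{eqI1}. Theorem~\ref{thmod} is
proved. \qed

\section{The Reversible Context~2}\label{cont2}

We return to~\eqref{eqsystem}. All the functions are real analytic, and each of
the fields $(H,P,Qz)$, $(f^\sharp,g^\sharp,h^\sharp)$, and $(f,g,h)$ is
$G$-reversible. Suppose that the map $\nu\mapsto(H(0,\nu),P(0,\nu))$ is
submersive at a point $\nu^0\in\cS_0$. Near $\nu^0$ we can then choose analytic
coordinates $\nu=(\mu,\lambda)\in\mR^{n+m}\times\mR^{s-n-m}$ in which this map
is $(\omega,0)+\mu$. Thus $\cS_0=\{\mu=0\}$. Let $\Lambda$ be a closed ball of
this chart of $\cS_0$ centered at $\nu^0$. Fix $\tau_*$ so small that the first
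two fields are admissible.

\begin{thm}\label{thC2}
Suppose that
\begin{itemize}
\item $\omega$ satisfies the Bruno Condition~B,
\item for no $\xi\in\mR$ is $i\xi$ an eigenvalue of $Q(0,\nu)$ for all
$\nu\in\Lambda$.
\end{itemize}
Then for any $\gamma>0$ and $l\in\mathbb N$ there is $\vare>0$ such that the
following holds for every admissible perturbation with
$\sup_{\cV}|(f,g,h)|\leq\vare$. There exist an $(s-n-m)$-dimensional $C^\infty$
surface $\{\mu=\mu(\lambda),\ \lambda\in\Lambda\}$ and a compact set
$\cK\subset\Lambda$ with $\meas(\Lambda\setminus\cK)<\gamma$ such that, for
$\lambda\in\cK$ and $\nu=(\mu(\lambda),\lambda)$, system~\eqref{eqsystem} has an
$\omega$-torus $(\theta,0,0)+u(\theta,\lambda)$.

The function $u$ is holomorphic in $|\im\theta|<\tau_*/2$ and $C^\infty$ in
$\lambda\in\Lambda$. The functions $\mu$, $u$ and their $\lambda$-derivatives
up to order $l$ are smaller than $\gamma$ in norm.
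\end{thm}

\begin{proof}
We use Moser's scaling, as in \cite{S12}, but only in the variable $z$. Let
$\vare\leq1$ and put $z=\sqrt\vare\,\wt z$. In the variables $(x,y,\wt z)$,
system~\eqref{eqsystem} is an admissible field that differs from
$X^*=(H,P,Q\wt z)$ by
\[
\bigl(f^\sharp+f,\ g^\sharp+g,\ (h^\sharp+h)/\sqrt\vare\,\bigr).
\]
By the Schwarz lemma, this difference is $O(\sqrt\vare\,)$ uniformly in $\cV$.
Apply Theorem~\ref{thmod}. Returning to $z$ does not increase $u$ or its
derivatives.
\end{proof}

The hypotheses of \cite[Theorem~2]{S12} imply those of Theorem~\ref{thC2}.
Indeed, Diophantine vectors are Bruno vectors, and the submersivity of
$(H,P,\beta)$ makes each $\beta_a$ non-constant on $\cS_0$.

For $s=n+m$, the hypothesis on $Q$ means that $Q(0,\nu^0)$ is hyperbolic. For
$s=n+m+1$, it holds for instance if $Q_0(\lambda)=(1+\lambda)Q_1$, where $Q_1$
is \emph{any} invertible matrix that anti-commutes with $K$. Since $\gamma$ is
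arbitrary, every point of $\Lambda$, resonant or not, is approached by
parameter values with an $\omega$-torus as the perturbation tends to zero.

If only the frequency ratios are to be kept, one can divide the field by a new
parameter $t$ close to $1$ and apply Theorem~\ref{thC2} with the parameters
$(\nu,t)$. This gives tori with frequency vectors $t\omega$ and saves one more
external parameter.

\section{Sharpness of the Hypotheses}\label{sharp}

Theorem~\ref{thC2} restricts only the values of $H$, $P$, $Q$ at $y=0$. We show
that these restrictions are already needed for the \emph{truncated system}
\begin{equation}
\dot w=(\omega,0)+\mu,\qquad \dot z=Q(0,\nu)z,
\label{eqtrunc}
\end{equation}
which has the same values and no higher order terms. In this section, $n\geq2$
and the components of $\omega$ are rationally independent. If the equation for
some component of $w$ is left unperturbed, then on any $\omega$-torus the
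corresponding components of $\mu$ and $u$ vanish. This follows by averaging and
symmetry.

\subsection{Necessity of Condition~N}

The numbers $\om{k}$ are dense in $\mR$. By Baire's theorem, there is a dense
set $\Xi$ of nonzero reals $\xi'$, not of the form $\om{k}$, that admit a
sequence $k_1,k_2,\ldots\in\mZ^n$ with
\begin{equation}
|\om{k_a}-\xi'|<e^{-|k_a|^2},\qquad k_a\neq\pm k_b\ \text{ for }a\neq b.
\label{eqLiou}
\end{equation}

\begin{thm}\label{thN}
Let $\det(Q_0(\lambda)-i\xi I)\equiv0$ on $\Lambda$ for some $\xi\in\mR$. If
$\xi\neq0$, there are arbitrarily small admissible perturbations
of~\eqref{eqtrunc} that have no $\omega$-torus for any $\mu$ and any
$\lambda\in\Lambda$. If $\xi=0$, the same holds after replacing $\Lambda$ by a
suitable smaller ball and decreasing $\tau_*$.
\end{thm}

\begin{proof}
We perturb only the equation for $z$, so that $\mu=0$ and $u=(0,u_z)$ on any
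$\omega$-torus. Let $E_\pm=\Ker(K\mp I)\subset\mR^r$.

Let $\xi\neq0$. Take $\xi'\in\Xi$ close to $\xi$. Let $b_1,b_2,\ldots$ run
cyclically through a basis of $\mC^r$ that consists of vectors of $E_-$ and
$iE_+$. Then $\bar b_a=-Kb_a$, so the equation
\[
\dot z=\frac{\xi'}{\xi}Q(0,\nu)z+\vare\sum_ae^{-|k_a|^2/2}
\bigl(b_ae^{i\langle k_a,x\rangle}+\bar b_ae^{-i\langle k_a,x\rangle}\bigr)
\]
is a small admissible perturbation. Given $\lambda$, let $\phi\neq0$ be a row
with $\phi Q_0(\lambda)=i\xi\phi$. By~\eqref{eqLiou}, the Fourier coefficient
of $\phi u_z$ at $k_a$ has modulus at least
$\vare e^{|k_a|^2/2}|\phi b_a|$. These numbers are unbounded, so no continuous
$u_z$ exists.

Let $\xi=0$. The matrix $Q_0$ consists of two blocks $B_\pm:E_\pm\to E_\mp$.
Suppose first that $\det B_+\equiv0$. Near a point where the rank of $B_+$ is
maximal, some fixed $b\in E_-$ stays outside the image of $B_+(\lambda)$. Add
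$\vare b$ to $\dot z$. The mean of the invariance equation then has no
solution.

Otherwise $\det B_-\equiv0$, and $B_+$ is invertible near some ball. Replace
$B_-$ by $B_--\vare^2B_+^{-1}$. The square of the new matrix acts on $E_+$ as
$B_-B_+-\vare^2I$. So the new matrix has the constant eigenvalue $i\vare$, and
the case $\xi\neq0$ applies.
\end{proof}

Condition~N passes to smaller balls by analyticity. Hence, for $n\geq2$ and a
Bruno vector $\omega$, \emph{the conclusion of Theorem~\ref{thC2} holds on
every ball in $\Lambda$, for all higher order terms, if and only if Condition~N
holds}.

The parameter count is also optimal. If $s<n+m$, then by Sard's theorem an
arbitrarily small constant added to $(H(0,\nu),P(0,\nu))$ removes $(\omega,0)$
from the image of this map. The truncated system then has no $\omega$-tori. If
$s=n+m$ and $Q(0,\nu^0)$ is not hyperbolic, Theorem~\ref{thN} applies.

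\subsection{Non-reducible Tori}

Let $p=2$, $z\in\mC^2=\mR^4$, and $Kz=\bar z$. Take a positive $\xi'\in\Xi$
and put $\phi(x)=\sum_ae^{-|k_a|^2/2}e^{i\langle k_a,x\rangle}$. For
$\lambda\in[1,2]$, consider the reversible system
\[
\dot w=(\omega,0)+\mu,\qquad
\dot z_1=i(\lambda+\xi')z_1+i\vare\phi(x)z_2,\qquad \dot z_2=i\lambda z_2.
\]
At $\vare=0$ the spectrum of $Q_0$ is simple and Condition~N holds. For all but
countably many $\lambda$, the only $\omega$-torus is $\{y=0,\,z=0\}$ at
$\mu=0$. Its normal variational equation has the solution
\[
z_2=e^{i\lambda t},\qquad
z_1=i\vare e^{i(\lambda+\xi')t}\int_0^te^{-i\xi't'}\phi(\omega t')\,dt'.
\]
The integral is $o(t)$, because the integrand is almost periodic with zero
mean. It is unbounded for $t\geq0$: otherwise it would be almost periodic by
Bohr's theorem, while its Fourier coefficients are unbounded
by~\eqref{eqLiou}. A solution of a system with constant coefficients is either
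bounded for $t\geq0$ or grows at least linearly. So the torus is not reducible
for $\vare\neq0$, and reducibility cannot be added to Theorem~\ref{thC2}.

\subsection{Necessity of Condition~B for Two Frequencies}

For $n=2$, Condition~B is equivalent to the classical Bruno condition on the
continued fraction of $\omega_2/\omega_1$; see e.g.\ \cite{CL26}. We use two
published facts about an irrational $\alpha>0$. If $\alpha$ is not a Bruno
number, some holomorphic germ with multiplier $e^{-2\pi i\alpha}$ is not
linearizable \cite{Y95}. Every germ with this multiplier is the holonomy of a
separatrix of a holomorphic saddle in $\mC^2$ with eigenvalue ratio $-\alpha$
\cite{PY94}.

Let $\omega_1\omega_2<0$, and let $\alpha=-\omega_2/\omega_1$ not be a Bruno
number. Straightening the separatrices of such a saddle and dividing by a unit,
we obtain a holomorphic germ $\chi$ with $\chi(0)=0$ such that the system
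\[
\dot\zeta_1=i\omega_1\zeta_1,\qquad
\dot\zeta_2=i\zeta_2\bigl(\omega_2+\chi(\zeta_1,\zeta_2)\bigr)
\]
is not analytically linearizable. Its formal linearization is
$(\zeta_1,\zeta_2e^{ib(\zeta)})$, where the series
$b=\sum_{k\in\mZ_+^2\setminus\{0\}}b_k\zeta^k$ is determined by
\begin{equation}
\sum_k i\om{k}b_k\zeta^k=\chi\bigl(\zeta_1,\zeta_2e^{ib(\zeta)}\bigr).
\label{eqSiegel}
\end{equation}
Thus $b$ diverges. We shall find $b$ among the highest harmonics of a
perturbation series, in the way the semistandard map is found inside the
standard map \cite{D94}.

\begin{thm}\label{thB}
Let $n=2$ and $m\geq2$, and let $\omega$ violate Condition~B. Then for all
small $\tau_*$ there is $\gamma>0$ with the following property. There are
arbitrarily small admissible perturbations of~\eqref{eqtrunc} that have, for
any $(\mu,\lambda)$, no $\omega$-torus with $u$ holomorphic and $|u|<\gamma$ in
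$|\im\theta|<\tau_*/2$.
\end{thm}

\begin{proof}
We only add a term $F$, even in $(x,Y)$, to the equation for $Y=y_1+iy_2$. The
$Y$-components of $u$ and $\mu$, denoted by the same letters, must satisfy
$\dw u=\mu+F(\theta,u)$ with $u$ odd and $\mu\in\mC$.

If $\limsup_{N\to\infty}N^{-1}\log\Psi(N)>0$, there are $c>0$ and a sequence
$k_a$ with $|\om{k_a}|\leq e^{-c|k_a|}$ and $k_a\neq\pm k_b$ for $a\neq b$. For
$\tau_*<c/2$, take $F=\vare\sum_ae^{-c|k_a|}\cos\langle k_a,x\rangle$. The
Fourier coefficients of $u$ would not tend to zero.

Now let $\log\Psi(N)=o(N)$. Then $\dw^{-1}$, acting on functions with zero
mean, is bounded from any strip to any narrower one. After a reflection of
$x_2$ we may assume $\omega_1\omega_2<0$. For small \emph{complex} $\vare$,
take $F=F_\vare(x_1,x_2+Y)$, where
\[
F_\vare(x)=\chi(\vare e^{ix_1},\vare e^{ix_2})+
\chi(\vare e^{-ix_1},\vare e^{-ix_2}).
\]
Let $\gamma$ be small compared with $\tau_*$. Suppose that for every
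$|\vare|<\vare_1$ there is a solution $(\mu_\vare,u_\vare)$ with
$|u_\vare|<2\gamma$ in $|\im\theta|<\tau_*/2$.

We first show that $u_\vare$ is holomorphic in $\vare$. Put
$W_\vare=(\theta_1,\theta_2+u_\vare)$. As these maps are close to the identity,
$W_{\vare'}(\theta)=W_\vare(\theta_1,\theta_2+\phi(\theta))$ with a small odd
function $\phi$ holomorphic in $|\im\theta|<\tau_*/4$. Applying $\dw$ gives
\[
\dw\phi=\frac{\mu_{\vare'}-\mu_\vare+(F_{\vare'}-F_\vare)(W_{\vare'})}
{1+(\partial_{\theta_2}u_\vare)(\theta_1,\theta_2+\phi)}.
\]
The denominator is close to $1$ and the left-hand side has zero mean. Hence
$\mu_{\vare'}-\mu_\vare=O(\vare'-\vare)$, and then $\phi=O(\vare'-\vare)$ in
$|\im\theta|<\tau_*/8$. Divide the equation by $\vare'-\vare$ and let
$\vare'\to\vare$. Taking the mean shows that
$(\mu_{\vare'}-\mu_\vare)/(\vare'-\vare)$ converges. Applying $\dw^{-1}$ shows
that $\phi/(\vare'-\vare)$ converges uniformly in a narrower strip. So
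$\mu_\vare$ and $u_\vare$ are complex differentiable in $\vare$.

Since $u_0=0$, we have $u_\vare=\sum_{l\geq1}\vare^lu^{(l)}$ with
$|u^{(l)}|\leq2\gamma\vare_1^{-l}$ on $\mT^2$. By induction, $u^{(l)}$ contains
only harmonics with $0<|k|\leq l$. In the equation for $u^{(l)}$, a harmonic
with $k_1+k_2=l$ can arise only from the first summand of $F_\vare$. Moreover,
it can involve only those harmonics of $u^{(l')}$, $l'<l$, for which
$k_1+k_2=l'$. These extreme harmonics therefore obey the
recursion~\eqref{eqSiegel}, and their coefficients are the $b_k$. Thus
$|b_k|\leq2\gamma\vare_1^{-|k|}$, which contradicts the divergence of $b$.
\end{proof}

For $n=2$ and $m\geq2$, Conditions~B and~N are therefore both necessary and
sufficient. We do not claim that Condition~B is optimal for $n\geq3$. For
diffeomorphisms of higher dimensional tori, a weaker sufficient condition has
been announced in \cite{AC24}; see also the discussion in \cite{CL26}.

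\end{document}
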